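\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\III}{\mathbb{I}}
\newcommand{\UpProb}{\overline{\mathbb{P}}}
\newcommand{\LowProb}{\underline{\mathbb{P}}}
\newcommand{\UpExpect}{\overline{\mathbb{E}}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{L\'evy's characterization with an arbitrary convex security}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
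\maketitle

\begin{abstract}
  L\'evy's theorem identifies Brownian motion by two martingales, $X_t$ and $X_t^2-t$.
  We replace $x^2-t$ by any continuous function $u(t,x)$
  that is strictly convex in $x$ and decreasing in $t$,
  assuming neither smoothness nor ellipticity.
  Exactly one law makes $X_t$ and $u(t,X_t)$ continuous local martingales,
  and this law is the game-theoretic probability in the market where these two securities are traded.
  More generally, a continuous planar martingale is determined by its starting point
  and by strictly convex graphs carrying its marginals.
  It follows that every one-dimensional Feller diffusion satisfying a non-collision condition,
  time-homogeneous or not, emerges from trading in two securities.
\end{abstract}

\section{Introduction}

Vovk \cite{vovk2008} obtained the Wiener measure from a game whose rules mention no probabilities.
One player chooses a continuous path $\omega$,
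and the other trades in two securities priced at $\omega(t)$ and $\omega^2(t)-t$.
The cost of superhedging an event is then its Wiener measure.
Vovk expected probability to emerge in other protocols as well.
He later showed that without the second security
the Wiener measure survives on the events invariant under time changes \cite{vovk2012}.
Subsequent duality theorems \cite{bchpp,bkpt,bkn}, which allow wider classes of capital processes,
express superhedging prices as suprema over martingale measures.
Such a supremum is a probability only when the martingale measure is unique,
and duality does not tell us when that happens.

This paper shows that strict convexity is the only feature of $x^2-t$ needed for uniqueness.
If the second security is priced by any continuous function $u(t,\omega(t))$
that is strictly convex in the second argument and decreasing in the first,
a probability measure emerges on all events,
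with the original narrow definition of capital processes (Theorem~\ref{thm:convex}).
Conversely, every one-dimensional diffusion satisfying a mild condition
emerges from two suitable securities (Theorem~\ref{thm:diffusion}).
Both results rest on a uniqueness theorem for martingales,
which in its general form needs no regularity in time at all (Theorem~\ref{thm:graphs}).
It also implies that the pricing formula of a single convex option
determines the law of the underlying price (Theorem~\ref{thm:option}).

Uniqueness is classical in two situations.
If $u(t,x)=\phi(x)-t$, we have a time-homogeneous diffusion with speed measure $\phi''$;
martingale characterizations of such diffusions go back to Arbib \cite{arbib}.
If $u$ is smooth and $u_{xx}>0$, we have the equation $dX=\sigma(t,X)\,dW$ with $\sigma^2=-2u_t/u_{xx}$.
Its solution is unique in law when $\sigma$ is bounded away from $0$ and $\infty$ (\cite{sv}, Exercise 7.3.3)
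or is H\"older continuous of order $1/2$ in $x$ \cite{yw},
but continuity of $\sigma$ is not enough \cite{girsanov}.
In our setting $\sigma$ may vanish, may be unbounded, and need not exist.

The closest earlier work is Lowther's \cite{lowther-properties,lowther-backward,lowther-ito}.
He proves that a continuous strong Markov martingale is determined, within that class, by all its marginal laws,
that is, by the initial prices of calls of all strikes and maturities.
We prescribe one option and no marginal laws, and we do not assume the Markov property.
His generalized backward equation is the starting point of our argument (see Section~\ref{sec:martingales}).

Throughout, ``positive'', ``increasing'' and ``decreasing'' allow equality
unless preceded by ``strictly''.

\section{Upper and lower probability}

We use the definitions of \cite{vovk2008}, with a general pair of securities.
The time set $\mathbb{T}$ is $[0,\infty)$ or $[0,T]$, and the state space $I$ is $\R$ or $[0,1]$.
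A \emph{game} is given by a point $x_0\in I$ and a continuous map
$\gamma=(\gamma_1,\gamma_2):\mathbb{T}\times I\to\R^2$.
Reality chooses an element of the set $\Omega$ of continuous paths $\omega:\mathbb{T}\to I$ with $\omega(0)=x_0$.
Sceptic trades at the prices
\[
  Z_t(\omega):=\gamma(t,\omega(t)).
\]
We give $\Omega$ the topology of locally uniform convergence, its Borel $\sigma$-algebra $\FFF$,
and the filtration $(\FFF_t)$ generated by the coordinates.

An \emph{elementary strategy} consists of stopping times $\tau_1\le\tau_2\le\cdots$,
tending to $\infty$ for every $\omega$,
and bounded $\FFF_{\tau_n}$-measurable stakes $h_n:\Omega\to\R^2$.
With initial capital $c$ it produces the \emph{elementary capital process}
\[
  \K_t:=c+\sum_{n=1}^{\infty}h_n\cdot\bigl(Z_{\tau_{n+1}\wedge t}-Z_{\tau_n\wedge t}\bigr).
\]
A \emph{positive capital process} $S$ is a countable sum of elementary capital processes,
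each positive for all $t$ and $\omega$, such that $S_0<\infty$.
Its \emph{final value} is $\liminf_{t\to\infty}S_t$ or $S_T$, according to the time set.
The \emph{upper expectation} of $F:\Omega\to[0,\infty]$ is
\[
  \UpExpect(F):=\inf\{S_0 \mid \text{the final value of $S$ is at least $F(\omega)$ for every $\omega$}\}.
\]
The \emph{upper} and \emph{lower probability} of $A\subseteq\Omega$ are
$\UpProb(A):=\UpExpect(\III_A)$ and $\LowProb(A):=1-\UpProb(\Omega\setminus A)$.

We say that a probability measure $P$ on $(\Omega,\FFF)$ \emph{emerges} in the game if
\begin{equation}\label{eq:emerges}
  \UpExpect(F)=\int^* F\,dP\qquad\text{for all }F:\Omega\to[0,\infty],
\end{equation}
where $\int^*$ is the outer integral.
In that case $\UpProb(A)=\LowProb(A)=P(A)$ for all $A\in\FFF$.

A \emph{martingale measure} is a probability measure $P$ on $(\Omega,\FFF)$
under which $Z$ is a local martingale.
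Under such $P$ a positive elementary capital process is a positive local martingale,
hence a supermartingale, and Fatou's lemma gives
\begin{equation}\label{eq:easy}
  \UpExpect(F)\ge\int^* F\,dP.
\end{equation}

\section{Emergence of diffusions}

In the first game $\mathbb{T}=[0,\infty)$ and $I=\R$.

\begin{theorem}\label{thm:convex}
  Let $u:[0,\infty)\times\R\to\R$ be continuous, strictly convex in $x$, and decreasing in $t$.
  For every $x_0$, the game with $\gamma(t,x)=(x,u(t,x))$
  has exactly one martingale measure, and this measure emerges.
\end{theorem}

The case $u=x^2-t$ consists of L\'evy's theorem and the main result of \cite{vovk2008}.
At the other extreme we may take $u(t,x)=\sum_n a_n(t)|x-q_n|$,
where $(q_n)$ enumerates the rationals
and the $a_n$ are any strictly positive continuous decreasing functions
with $\sum_n a_n(0)(1+|q_n|)<\infty$.

The theorem applies from every starting time and position.
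Therefore the conditional law of the future at a finite stopping time $\tau$
is the martingale measure of the game started at $(\tau,\omega(\tau))$:
the strong Markov property is part of the conclusion.
Also, \eqref{eq:emerges} makes $\UpProb$ the outer measure of $P$,
so its Carath\'eodory $\sigma$-algebra is the $P$-completion of $\FFF$.
This answers the first question at the end of \cite{vovk2008}.

\begin{remark}
  Convexity cannot be omitted.
  For $u=x^3-3tx$ and $x_0=0$,
  both the Wiener measure and the unit mass at the zero path are martingale measures,
  so by \eqref{eq:easy} no measure emerges.
  Nor can strictness: for $u=|x|$ and $x_0=1$,
  every positive continuous local martingale started at $1$ gives a martingale measure.
  Monotonicity in $t$ is forced by Jensen's inequality
  if the prices are to be true martingales from every starting point.
\end{remark}

In the second game $\mathbb{T}=[0,T]$ and $I=[0,1]$.
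By a \emph{Feller diffusion} we mean a Markov family $(P_{s,x})$, $(s,x)\in[0,T]\times I$,
where $P_{s,x}$ is a law on the continuous paths $\omega:[s,T]\to I$ with $\omega(s)=x$,
such that the law of $\omega(T)$ is weakly continuous in $(s,x)$.
It need not be time-homogeneous or a semimartingale.
Call it \emph{non-colliding} if, for all $s$ and $x_1<x_2<x_3$,
three independent paths with the laws $P_{s,x_i}$ have a strictly positive probability
of remaining pairwise distinct throughout $[s,T]$.
This holds, for instance, if the diffusion can stay in any given neighbourhood of its starting point
until time $T$ with strictly positive probability.

\begin{theorem}\label{thm:diffusion}
  Let $(P_{s,x})$ be a non-colliding Feller diffusion, and put
  \begin{equation}\label{eq:moments}
    \gamma(t,x):=\int\bigl(\omega(T),\omega^2(T)\bigr)\,P_{t,x}(d\omega).
  \end{equation}
  Then $P_{0,x_0}$ is the only martingale measure of this game, and it emerges.
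\end{theorem}

For Brownian motion, formula \eqref{eq:moments} would give $(x,x^2-t+T)$.
So each of these diffusions has a characterization of L\'evy's form.

\section{Statements in terms of martingales}\label{sec:martingales}

We call $f:\R\to(-\infty,\infty]$ strictly convex
if it is convex and is not finite and affine on any non-degenerate interval.
In the next theorem nothing is assumed about the dependence of $u$ on $t$.

\begin{theorem}\label{thm:graphs}
  Let $0<T\le\infty$ and $z_0\in\R^2$.
  For each $t\in(0,T)$ let $u(t,\cdot):\R\to(-\infty,\infty]$ be lower semicontinuous and strictly convex.
  All continuous martingales $(X_t,Y_t)_{t\in[0,T)}$ that start at $z_0$ and satisfy
  \[
    Y_t=u(t,X_t)\quad\text{a.s., for each }t\in(0,T),
  \]
  have the same law.
\end{theorem}

Thus the sets of possible values determine all the probabilities.
When the marginal laws have no gaps, convexity is needed only at the final time.

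\begin{theorem}\label{thm:option}
  Let $u:[0,T]\times\R\to\R$ be any function such that $\phi:=u(T,\cdot)$ is convex.
  Consider the processes $X$ with a given value $X_0=x_0$ such that:
  \begin{enumerate}
  \item[(i)] $(X_t,u(t,X_t))_{t\in[0,T]}$ is a continuous martingale;
  \item[(ii)] for each $t\in(0,T]$, the law of $X_t$ is concentrated on some open interval
    and charges all its non-empty open subintervals.
  \end{enumerate}
  If $\phi$ is strictly convex, all these processes have the same law.
  For any convex $\phi$, the same is true of those that satisfy
  $u(t,X_t)>\phi(X_t)$ a.s.\ for each $t\in(0,T)$.
\end{theorem}

With $\phi(x)=x^2$, the theorem says that if the conditional variance of $X_T$
is a continuous process of the form $V(t,X_t)$, then $V$ determines the law of $X$
among the continuous martingales satisfying (ii).
L\'evy's case is $V=T-t$.
With $\phi(x)=(x-k)^+$, it says the same about the pricing formula of one call.
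Some condition like (ii) is needed:
every continuous martingale ending in $\{0,1\}$ satisfies (i)
with $\phi(x)=x^2$ and $u(t,x)=x$ for $t<T$.

Uniqueness for a stochastic differential equation is usually deduced
from a large family of solutions of the backward equation.
On the line, one solution suffices.

\begin{corollary}
  Let $\sigma:[0,\infty)\times\R\to\R$ be Borel.
  If $u_t+\frac12\sigma^2u_{xx}=0$ has a $C^{1,2}$ solution that is strictly convex in $x$,
  then uniqueness in law holds for $dX=\sigma(t,X)\,dW$.
\end{corollary}
\begin{proof}
  We have $u_t\le0$, and by It\^o's formula
  every weak solution gives a martingale measure in Theorem~\ref{thm:convex}.
\end{proof}

Here is the formal calculation behind these results.
Eliminating $\sigma$ between the backward equation and Dupire's equation \cite{dupire}
for $C(t,x):=\E(X_t-x)^+$ gives Lowther's relation $u_{xx}C_t+u_tC_{xx}=0$ \cite{lowther-backward}.
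He regards $C$ as given; we regard $u$ as given.
If $w$ is the difference of two solutions $C$, integration by parts yields
\begin{equation}\label{eq:formal}
  \frac{d}{dt}\int w^2u_{xx}\,dx=2\int u_t\,w_x^2\,dx\le0,
\end{equation}
so that $w$ stays zero.
The products in this calculation need not make sense in our setting.
We will obtain its conclusion by following the area between the graph of $u$
and the chord joining two independent solutions.

Standard stochastic calculus \cite{protter,ry} is used without further reference.
We also use the fact that the regular conditional laws of a continuous martingale,
given the past at a stopping time, are almost surely martingale laws from that time on
(\cite{sv}, Theorem 1.2.10).
They inherit any countable family of almost sure properties.

\section{The area between a chord and the graph}\label{sec:area}

In this section we fix $s<T<\infty$, an open interval $J$, an interval $[a,b]\subset J$,
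and a function $u:[s,T]\times J\to\R$ that is convex in $x$ and decreasing in $t$.
Since $u(T,\cdot)\le u(t,\cdot)\le u(s,\cdot)$,
the function $u$ is bounded and Lipschitz in $x$, uniformly in $t$, on a neighbourhood of $[a,b]$.
Hence it is jointly continuous there at all times outside a countable set $N$.
We write $u'$ for its right derivative in $x$.

Let $x\in(a,b)$.
A \emph{stopped solution} from $(s,x)$ is a continuous local martingale $(X_t,Y_t)_{t\in[s,T]}$
with $X_s=x$ that is constant from the time $\rho$ when $X$ first hits $\{a,b\}$, and satisfies:
\begin{enumerate}
\item[(S1)] almost surely, $Y_t=u(t,X_t)$ for all $t\le\rho\wedge T$;
\item[(S2)] for each rational $t\in(s,T]$, almost surely on $\{a<X_t<b\}$,
  the function $u(t,\cdot)$ is not affine in any neighbourhood of $X_t$.
\end{enumerate}
A stopped solution is bounded, so it is a martingale.

\begin{proposition}\label{prop:local}
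  All stopped solutions from $(s,x)$ have the same law.
\end{proposition}

We first identify the covariation of $X$ and $Y$.
Formulas of this kind are due to Lowther \cite{lowther-ito}; we give a direct proof of the one we need.

\begin{lemma}\label{lem:slope}
  For a stopped solution, almost surely,
  $u(t,\cdot)$ is differentiable at $X_t$ for $d\qv{X}$-almost all $t$, and
  $d\qv{X,Y}_t=u'(t,X_t)\,d\qv{X}_t$.
\end{lemma}
\begin{proof}
  For rational $p$ put $M^p:=Y-pX$ and $c_p(t):=\min_{\xi\in[a,b]}(u(t,\xi)-p\xi)$.
  The function $c_p$ is decreasing, so $M^p_t-c_p(t+)$ is a semimartingale.
  By the occupation times formula, its zero set is $d\qv{M^p}$-null.
  Suppose $t<\rho\wedge T$, $t\notin N$, and $u(t,\cdot)$ is not differentiable at $X_t$.
  Then two distinct rationals $p,q$ are subgradients at $X_t$,
  and $t$ belongs to both corresponding zero sets.
  Since $(p-q)^2d\qv{X}\le2\,d\qv{M^p}+2\,d\qv{M^q}$, the first statement follows.

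  Let $H$ be the density of $d\qv{X,Y}$ with respect to $d\qv{X}$.
  Put $\psi(h):=\sqrt{2h\log\log(1/h)}$ for small $h>0$, and write $V_{r,t}:=V_t-V_r$ for any process $V$.
  Almost surely, for $d\qv{X}$-almost all $r$, the following hold as $t\downarrow r$:
  \begin{enumerate}
  \item[(a)] $\qv{X}_{r,t}>0$ and $\qv{X,Y}_{r,t}/\qv{X}_{r,t}\to H_r$;
  \item[(b)] $\limsup|X_{r,t}|/\psi(\qv{X}_{r,t})=1$;
  \item[(c)] $\limsup M^p_{r,t}/\psi(\qv{M^p}_{r,t})=1$
    for each rational $p$ such that $\qv{M^p}_{r,t}>0$ for all $t>r$.
  \end{enumerate}
  Here (a) is Lebesgue's differentiation theorem.
  For each $c$, statements (b) and (c) hold almost surely at the stopping time $\inf\{t\mid\qv{X}_t>c\}$,
  when it is finite, by the Dubins--Schwarz theorem and the law of the iterated logarithm.
  Integrating over $c$ gives the claim.

  Take such an $r<\rho\wedge T$ at which $u(r,\cdot)$ is differentiable at $X_r$, and a rational $p\ne H_r$.
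  By (a) and the Kunita--Watanabe inequality,
  $\liminf\qv{M^p}_{r,t}/\qv{X}_{r,t}\ge(H_r-p)^2$.
  Together with (c) this gives
  \[
    \limsup_{t\downarrow r}M^p_{r,t}/\psi(\qv{X}_{r,t})\ge|H_r-p|.
  \]
  On the other hand, $u$ decreases in time, so
  \[
    M^p_{r,t}\le u(r,X_t)-u(r,X_r)-pX_{r,t}=\bigl(u'(r,X_r)-p+o(1)\bigr)X_{r,t}.
  \]
  By (b), $|H_r-p|\le|u'(r,X_r)-p|$.
  Letting $p\to u'(r,X_r)$ finishes the proof.
\end{proof}

The next lemma is the rigorous version of \eqref{eq:formal}.

\begin{lemma}\label{lem:area}
  Let $P$ and $P'$ be the laws of two stopped solutions from $(s,x)$, and $\nu:=P-P'$.
  Let $m$ be the second derivative of $u(T,\cdot)$, as a measure on $(a,b)$, and
  $w(\xi):=\int(X_T-\xi)^+d\nu$.
  Then $\int w^2\,dm=0$.
\end{lemma}
\begin{proof}
  Let $(X^1,Y^1)$ and $(X^2,Y^2)$ be independent, each with law $P$ or $P'$,
  and let $\rho^1,\rho^2$ be their hitting times of $\{a,b\}$.
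  Put $\Delta:=X^2-X^1$, and let $B_t$ be the interval with endpoints $X^1_t$ and $X^2_t$.
  For a function $v(t,\xi)$ define
  \[
    A^v_t:=\tfrac12|\Delta_t|(Y^1_t+Y^2_t)-\int_{B_t}v(t,\xi)\,d\xi=|\Delta_t|\,e^v_t,
  \]
  where
  \[
    e^v_t:=\tfrac12(Y^1_t+Y^2_t)-\int_0^1v(t,X^1_t+\lambda\Delta_t)\,d\lambda.
  \]
  So $A^u$ is the area between the chord and the graph.
  We will compute $\int A^u_T\,d(\nu\otimes\nu)$ in two ways.

  \emph{Step 1: the evolution of the area.}
  Suppose $v$ is smooth.
  Write Tanaka's formula as $d|\Delta|=\sgn(\Delta)\,d\Delta+d\Lambda$, with $\sgn0=0$.
  The product rule gives
  \[
    dA^v=\sgn(\Delta)\,d(\Delta e^v)+e^v\,d\Lambda.
  \]
  Apply It\^o's formula to
  $\Delta e^v=\frac12\Delta(Y^1+Y^2)-\int_{X^1}^{X^2}v(t,\xi)\,d\xi$.
  The covariations between the two copies vanish,
  the stochastic integrals have mean zero because everything is bounded, and $A^v_s=0$.
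  Using Lemma~\ref{lem:slope}, we get
  \begin{multline}\label{eq:ito}
    \E A^v_T=\E\int_s^T\!\!\int_{B_t}(-\partial_tv)(t,\xi)\,d\xi\,dt
    +\E\int_s^Te^v_t\,d\Lambda_t\\
    +\frac12\sum_{i=1}^2(-1)^i\,\E\int_s^T\sgn(\Delta_t)\,(u'-\partial_xv)(t,X^i_t)\,d\qv{X^i}_t.
  \end{multline}

  Take for $v$ the mollifications
  \[
    v_n(t,\xi):=\iint u\bigl((t+r/n)\wedge T,\ \xi+\eta/n\bigr)\varphi(r,\eta)\,dr\,d\eta,
  \]
  where $\varphi$ is a smooth probability density with support in $(0,1)^2$.
  For large $n$ they are defined near $[a,b]$, are convex in space and decreasing in time,
  and $v_n$ and $\partial_xv_n$ are uniformly bounded.
  We have $v_n(t,\cdot)\to u(t,\cdot)$ for $t\notin N$ and for $t=T$.
  By convexity, for these $t$ the derivatives converge wherever $u(t,\cdot)$ is differentiable.
  Lemma~\ref{lem:slope} and dominated convergence show that the last sum in \eqref{eq:ito} tends to $0$.

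  After $\rho^1\wedge\rho^2$ one of the copies stays at an endpoint of $[a,b]$.
  From then on $\Delta$ does not change sign, so $|\Delta|$ is a martingale and $\Lambda$ is constant.
  Before that time, on the support of $d\Lambda$ we have $X^1_t=X^2_t$,
  and so $e^{v_n}_t=(u-v_n)(t,X^1_t)$ by (S1).
  The measure $d\Lambda$ does not charge $N$, and $\E\Lambda_T\le b-a$.
  Hence the term with $\Lambda$ also tends to $0$, and
  \begin{equation}\label{eq:limit}
    \E A^u_T=\lim_{n\to\infty}\E\int_s^T\!\!\int_{B_t}(-\partial_tv_n)(t,\xi)\,d\xi\,dt.
  \end{equation}

  Except at the endpoints of $B_t$, we have
  $\III_{B_t}(\xi)=(\III_{\{X^1_t>\xi\}}-\III_{\{X^2_t>\xi\}})^2$.
  Since $\nu$ has total mass $0$, the integral of this square with respect to $\nu\otimes\nu$ is
  $-2(\nu\{X_t>\xi\})^2\le0$.
  Add up \eqref{eq:limit} for $P\otimes P$ and $P'\otimes P'$,
  and subtract it for $P\otimes P'$ and $P'\otimes P$.
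  As $-\partial_tv_n\ge0$, the result is
  \begin{equation}\label{eq:negative}
    \int A^u_T\,d(\nu\otimes\nu)\le0.
  \end{equation}

  \emph{Step 2: the area at time $T$.}
  We omit the time index and put $\varepsilon^i:=Y^i-u(T,X^i)$.
  The error formula for the trapezoidal rule gives
  \[
    A^u=\tfrac12|\Delta|(\varepsilon^1+\varepsilon^2)
    +\tfrac12\int\Bigl((X^1-\xi)^+(\xi-X^2)^++(X^2-\xi)^+(\xi-X^1)^+\Bigr)m(d\xi).
  \]
  Both laws give $X_T$ the mean $x$, so $\nu$ annihilates the affine functions of $X_T$.
  If $\varepsilon^1\ne0$, then $X^1\in\{a,b\}$, and $|\Delta|$ is an affine function of $X^2$.
  Therefore $|\Delta|\varepsilon^1$ has integral $0$ with respect to $\nu\otimes\nu$,
  and by symmetry so does $|\Delta|\varepsilon^2$.
  For the same reason $\int(\xi-X_T)^+d\nu=w(\xi)$.
  The left-hand side of \eqref{eq:negative} is thus equal to $\int w^2\,dm$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
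  Apply Lemma~\ref{lem:area} with a rational $t\in(s,T]$ in place of $T$.
  The continuous function $w$ vanishes on $\supp m$ and at $a$ and $b$.
  By (S2), neither law of $X_t$ charges a component of $(a,b)\setminus\supp m$.
  So $w$ is affine on each component and vanishes at its endpoints.
  Hence $w=0$, and $X_t$ has the same law under $P$ and $P'$.

  This holds for every starting time and position.
  Given the past at a rational time $r$, a stopped solution is almost surely
  either constant or a stopped solution from $(r,X_r)$.
  By induction, $P$ and $P'$ give the same law to $(X_{t_1},\dots,X_{t_n})$ for rational $t_1<\dots<t_n$.
  By continuity they give the same law to $X$, and $Y_t=u(t\wedge\rho,X_t)$ is a Borel function of $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:graphs}}

For $t\in(0,T)$ let $K_t$ be the intersection of the epigraphs $\epi u(r,\cdot)$ over $r\in[t,T)$.
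The sets $K_t$ are closed convex epigraphs, and they increase with $t$.
Let $Z=(X,Y)$ be a martingale as in the theorem.
By Jensen's inequality, the support of the law of $Z_t$ lies in $\epi u(r,\cdot)$ for each $r\ge t$,
hence in $K_t$.
By strict convexity, $Z_t$ is almost surely an extreme point of $\epi u(t,\cdot)$, hence of $K_t$.

Call a continuous martingale on $[s,T)$ started at $z$ a \emph{solution from $(s,z)$}
if, at each rational $t\in(s,T)$, it is almost surely an extreme point of $K_t$.
Approximating $t$ by rationals from the left shows that $Z_t\in K_t$,
and approximating it from the right shows that $Z_t$ is not an interior point.
Thus, almost surely,
\begin{equation}\label{eq:boundary}
  Z_t\in\partial K_t\quad\text{for all }t\in(s,T).
\end{equation}

\begin{lemma}\label{lem:regular}
  If $K_s$ has non-empty interior and $z\in\partial K_s$, all solutions from $(s,z)$ have the same law.
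\end{lemma}
\begin{proof}
  Let $K_s$ contain the disc with centre $o$ and radius $2\delta$.
  Within this proof we use orthonormal coordinates in which $z=(0,0)$ and $o=(0,h)$ with $h>0$,
  and $(X,Y)$ denotes a solution in these coordinates.
  For $t\ge s$ and $x\in J:=(-2\delta,2\delta)$ put
  \[
    v(t,x):=\inf\{y\mid(x,y)\in K_t\}\le h.
  \]
  This function is convex in $x$ and decreasing in $t$.
  For each $t$ it is either finite on $J$ or identically $-\infty$.
  Let $\rho$ be the time when $|X|$ first reaches $\delta$.

  The points of $J\times\{h\}$ are interior to $K_t$,
  so \eqref{eq:boundary} and continuity give $Y_t<h$ for $t\le\rho$.
  If we had $Y_t>v(t,X_t)$ at such a time,
  $Z_t$ would lie strictly between a point of $K_t$ and the interior point $(X_t,h)$,
  and would itself be interior.
  Hence $Y_t=v(t,X_t)$ for $t\le\rho$.
  In particular, $\rho<t$ whenever $v(t,\cdot)=-\infty$.
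  On every interval $[s,t]$ where $v$ is finite,
  the process stopped at $\rho$ is a stopped solution for $v$ and $[a,b]=[-\delta,\delta]$;
  condition (S2) holds because $Z$ is an extreme point at rational times.
  Proposition~\ref{prop:local} and continuity therefore determine the law of $Z$ up to time $\rho$.
  This includes its law up to the first time when $|Z-z|=\delta$.

  The same $\delta$ works at all later starting times, since the disc stays in $K_t$.
  Fix $T'<T$ and let $\tau_0:=s$,
  $\tau_{k+1}:=T'\wedge\inf\{t\ge\tau_k\mid|Z_t-Z_{\tau_k}|=\delta\}$.
  Suppose that two solutions have the same law up to time $\tau_k$.
  For almost every past, both conditional laws are solutions from $(\tau_k,Z_{\tau_k})$,
  so the laws agree up to time $\tau_{k+1}$.
  On each continuous path $\tau_k=T'$ for large $k$.
  The laws thus agree on $[s,T']$, and $T'$ is arbitrary.
\end{proof}

It remains to treat the initial time, near which the sets $K_t$ may collapse.
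We return to the original coordinates.
Let $t_0$ be the infimum of the times at which $K_t$ has non-empty interior, with $\inf\emptyset:=T$.
For $0<t<t_0$ the set $K_t$ is a vertical ray and has one extreme point,
so $Z_t$ is deterministic and equals $z_0$.
We may assume $t_0<T$.

Let $Z^1$ and $Z^2$ be independent martingales as in the theorem, and fix $t\in(t_0,T)$.
We claim that they almost surely meet during $(t_0,t)$.
The continuous martingale $X^2-X^1$ vanishes at $t_0$.
By the Dubins--Schwarz theorem, it either vanishes on $[t_0,t]$
or takes strictly opposite signs at some times $r<r'$ in $(t_0,t)$.
In the first case $Z^1=Z^2$ at the rational times in $(t_0,t)$.
In the second case choose an interior point $o$ of $K_r$.
The ray going vertically upwards from $o$ is interior to $K_q$ for all $q\ge r$.
For $z$ off this ray, let $\theta(z)\in(0,2\pi)$ be the anticlockwise angle from the ray to $z-o$.
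On each $\partial K_q$ the function $\theta$ is injective,
and the first coordinate is an increasing function of $\theta$.
By \eqref{eq:boundary}, the continuous function $\theta(Z^2_q)-\theta(Z^1_q)$ changes sign on $[r,r']$,
and at its zero the two processes meet.

For $s\in(t_0,t)$ let $\sigma_s$ be the first meeting time in $[s,T)$.
On $\{\sigma_s<t\}$, given the joint past at $\sigma_s$,
both processes are solutions from the same point, and Lemma~\ref{lem:regular} applies.
So the laws of $Z^1$ and $Z^2$ on $[t,T)$ differ, on any event,
by at most the probability of $\{\sigma_s\ge t\}$.
By the claim this probability tends to $0$ as $s\downarrow t_0$.
Letting $t\downarrow t_0$ completes the proof of Theorem~\ref{thm:graphs}.

\section{Convexity and collisions}

For three independent continuous planar martingales $Z^i=(X^i,Y^i)$ put
\[
  D_t:=\det\begin{pmatrix}1&X^1_t&Y^1_t\\1&X^2_t&Y^2_t\\1&X^3_t&Y^3_t\end{pmatrix}.
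\]
This is a martingale, being a sum of terms $\pm X^iY^j$ with $i\ne j$.
It vanishes when two of the points coincide.
When $X^1_t<X^2_t<X^3_t$, it is positive exactly when $Z^2_t$ lies on or below the chord joining the other two.
Using such determinants goes back to Karlin and McGregor \cite{km}.
Three independent copies are used to propagate convexity by Hobson \cite{hobson}
and Lowther \cite{lowther-properties}.

\begin{lemma}\label{lem:diffusion}
  In Theorem~\ref{thm:diffusion}, $\gamma_1(t,\cdot)$ is strictly increasing
  and $\gamma_2(t,\cdot)$ is a strictly convex function of it, for each $t$.
  The only martingale measure is $P_{0,x_0}$.
\end{lemma}
\begin{proof}
  The map $\gamma$ is continuous by the Feller property.
  By the Markov property, $\gamma(r,\omega(r))$ is a martingale under each $P_{t,x}$.
  Start three independent paths at time $t$ from $x_1<x_2<x_3$,
  let $Z^i$ be their price processes, and stop at the first collision or at $T$, whichever comes first.
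  At that time $D=0$ if there is a collision, and $D>0$ otherwise, since $\gamma(T,x)=(x,x^2)$.
  The second case has strictly positive probability, so $D_t>0$.
  The same argument for two paths and the martingale $X^2-X^1$
  gives $\gamma_1(t,x_1)<\gamma_1(t,x_2)$.

  Hence $\gamma_2(t,x)=u(t,\gamma_1(t,x))$,
  where $u(t,\cdot)$ is continuous and strictly convex on a compact interval;
  set it to $\infty$ elsewhere.
  Under any martingale measure $Z$ is a bounded martingale,
  and Theorem~\ref{thm:graphs} determines its law.
  The path $\omega$ is recovered from $Z$ by inverting $\gamma_1(t,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:option}]
  Take two processes as in the theorem, let $X$ be one of them chosen by a fair coin at time $0$,
  and put $Y_t:=u(t,X_t)$.
  The two intervals in (ii) contain $x_0$,
  so $X$ satisfies (ii) with their union $I_t$.
  Let $\Sigma_t$ be the support of the law of $(X_t,Y_t)$, for $t\in(0,T]$.

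  Consider three independent copies on the event $\{X^1_t<X^2_t<X^3_t\}$.
  Stop when two of the $X^i$ first coincide after $t$, or at $T$.
  In the first case the corresponding $Y^i$ coincide too, and $D=0$.
  In the second case $D\ge0$, because $\phi$ is convex.
  So $D_t\ge0$ almost surely on this event.
  Consequently, among any three points of $\Sigma_t$ with distinct first coordinates,
  the middle one lies on or below the chord joining the others.

  The first coordinates of the points of $\Sigma_t$ are dense in $I_t$.
  Suppose $x\in I_t$ and $(x,y),(x,y')\in\Sigma_t$.
  Choose points $(x_n^\pm,y_n^\pm)\in\Sigma_t$ with $x_n^-<x<x_n^+$ and $x_n^\pm\to x$.
  The chords from $(x,y')$ to fixed points of $\Sigma_t$ on either side give $\limsup y_n^\pm\le y'$.
  Since $y\le y_n^-\vee y_n^+$, we get $y\le y'$, and $y=y'$ by symmetry.
  It follows that over $I_t$ the closed set $\Sigma_t$ is the graph of a finite convex function.
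  Let $v(t,\cdot)$ be this function, extended by its limits to the endpoints of $I_t$ and by $\infty$ beyond them.
  Then $Y_t=v(t,X_t)$ almost surely, and $v(T,\cdot)=\phi$ on $I_T$.
  For $t<r$, Jensen's inequality gives $\Sigma_t\subseteq\epi v(r,\cdot)$,
  so $I_t\subseteq I_r$ and $v(r,\cdot)\le v(t,\cdot)$.

  By Theorem~\ref{thm:graphs}, it suffices to show that $v(t,\cdot)$ is strictly convex for $t<T$.
  Suppose it equals an affine function $\ell$ on a non-empty open interval $J\subseteq I_t$.
  Let $t_1$ be the supremum of the times $r\in[t,T]$ at which $v(r,\cdot)=\ell$ on $J$.
  By continuity of paths, $Y_{t_1}=\ell(X_{t_1})$ almost surely on $\{X_{t_1}\in J\}$,
  and so $v(t_1,\cdot)=\ell$ on $J$.

  Assume $t_1<T$.
  On $\{X_{t_1}\in J\}$ the martingale $Y-\ell(X)$ is zero at $t_1$ and is at most zero until $X$ leaves $J$.
  So it remains zero until then.
  For some $r>t_1$ there is a strictly positive probability that $X$ stays in $J$ throughout $[t_1,r]$.
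  The convex function $v(r,\cdot)-\ell\le0$ therefore attains the value $0$ in the open interval $J$,
  and so vanishes on $J$.
  This contradicts the choice of $t_1$.
  Hence $t_1=T$, and $v(t,\cdot)=\ell=\phi$ on $J$.
  This is impossible if $\phi$ is strictly convex, and also if $Y_t>\phi(X_t)$ almost surely.
\end{proof}

\section{Coherence and tightness}\label{sec:coherence}

We now pass from uniqueness to hedging, for the games of Theorems~\ref{thm:convex} and~\ref{thm:diffusion} together.
The plan, separation followed by compactness, is the usual one in superhedging duality (compare \cite{bkpt}).
Strict convexity lets us carry it out with elementary strategies alone.

In this section the time set is $[0,T]$ in both games.
For $R>|x_0|$ let $\rho_R:=\inf\{t\mid|\omega(t)|\ge R\}$;
in the second game $\rho_R=\infty$ for $R>1$.
Call an elementary strategy \emph{finite} if it has a bounded number of finite stopping times
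and holds nothing after $T\wedge\rho_R$, for some $R$.
The gains $\K_T-\K_0$ of finite strategies form a vector space $\GGG$ of bounded functions on $\Omega$.

\begin{lemma}\label{lem:coherence}
  For every finite strategy, every $t\le T$ and every $\omega$,
  there is a path $\omega'$ that agrees with $\omega$ on $[0,t]$ and satisfies $\K_T(\omega')\le\K_t(\omega)$.
\end{lemma}
\begin{proof}
  In the second game, continue $\omega$ at random according to $P_{t,\omega(t)}$.
  The capital is then a bounded martingale, so some continuation does not increase it.

  In the first game it suffices to answer one bet, from the time it is held until $T\wedge\rho_R$.
  Reality follows her answer until Sceptic changes his stakes, then answers the new bet, and so on finitely many times.
  So suppose that at time $s$ and position $x\in(-R,R)$ the stakes are $(\alpha,\beta)$.
  If $\beta\ge0$, Reality stays at $x$; the capital does not increase because $u$ decreases in time.

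  If $\beta<0$, put $g(r,y):=u(r,y)+\alpha y/\beta$,
  so that the gain is $\beta(g(r,\omega'(r))-g(s,x))$.
  By strict convexity, $g(s,\cdot)$ is strictly increasing on $[x,\infty)$
  or strictly decreasing on $(-\infty,x]$.
  By symmetry assume the former, and define
  \[
    \omega'(r):=\max\{y\in[x,R]\mid g(r,y)\le g(s,x)\},\qquad r\in[s,T].
  \]
  This function starts at $x$, is increasing, and is upper semicontinuous.
  If $x<y<\omega'(r)$, strict convexity gives $g(r,y)<g(s,x)$,
  so $\omega'\ge y$ near $r$.
  Hence $\omega'$ is continuous.
  Until it reaches $R$ we have $g(r,\omega'(r))=g(s,x)$, and the gain is zero.
\end{proof}

A \emph{pricing functional} is a linear functional $L$ on the bounded functions on $\Omega$
that vanishes on $\GGG$ and satisfies $L(f)\le\sup f$ for all $f$.
It is monotone and $L(1)=1$.
We write $L(A)$ for $L(\III_A)$, and
$\osc_\delta(\omega):=\sup_{|t-s|\le\delta}|\omega(t)-\omega(s)|$.

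\begin{lemma}\label{lem:tight}
  Every pricing functional satisfies $L\{\rho_R\le T\}\to0$ as $R\to\infty$
  and, for each $\epsilon>0$, $L\{\osc_\delta>3\epsilon\}\to0$ as $\delta\to0$.
\end{lemma}
\begin{proof}
  The first statement concerns only the first game.
  Let $\ell$ be a supporting affine function of $u(T,\cdot)$.
  Then $u(t,x)-\ell(x)\ge u(T,x)-\ell(x)\ge0$,
  and by strict convexity the middle expression tends to $\infty$ as $|x|\to\infty$.
  Holding the portfolio $u-\ell$ until $T\wedge\rho_R$ shows that
  \[
    L\{\rho_R\le T\}\,\min_{x=\pm R}\bigl(u(T,x)-\ell(x)\bigr)\le u(0,x_0)-\ell(x_0).
  \]

  For the second statement fix $R$, $\epsilon$ and $q>0$.
  We claim that there are $\delta>0$ and a bounded Borel map $h$ with values in $\R^2$ such that
  \begin{equation}\label{eq:bet}
    q+h(s,x)\cdot\bigl(\gamma(t,y)-\gamma(s,x)\bigr)\ge\III_{\{|y-x|=\epsilon\}}
  \end{equation}
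  whenever $x,y\in I$, $|x|\le R$, $|y-x|\le\epsilon$ and $s\le t\le(s+\delta)\wedge T$.
  In both games $\gamma(s_*,\cdot)$ parametrizes a strictly convex graph (Lemma~\ref{lem:diffusion}).
  So for each $(s_*,x_*)$ there is a vector $h_*$ with
  $h_*\cdot(\gamma(s_*,y)-\gamma(s_*,x_*))>0$ for all $y\ne x_*$.
  After scaling, this expression is at least $1$ when $\epsilon/2\le|y-x_*|\le2\epsilon$.
  By uniform continuity, \eqref{eq:bet} holds with $h=h_*$ and some $\delta$ for all $(s,x)$ near $(s_*,x_*)$.
  A finite subcover proves the claim.

  Let $\zeta:=T\wedge\rho_R$, $\tau_0:=0$ and
  $\tau_{k+1}:=\inf\{t\ge\tau_k\mid|\omega(t)-\omega(\tau_k)|=\epsilon\}$.
  Put $A_k(\delta):=\{\tau_{k+1}\le\zeta\wedge(\tau_k+\delta)\}$.
  If $\tau_k<\zeta$, stake $h(\tau_k,\omega(\tau_k))$ from $\tau_k$ until $\tau_{k+1}\wedge(\tau_k+\delta)\wedge\zeta$.
  By \eqref{eq:bet}, $L(A_k(\delta))\le q$ for every $k$.
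  Choose $n\ge2T/\delta$.
  On $\{\tau_n\le\zeta\}$ at least $n/2$ of the events $A_0(\delta),\dots,A_{n-1}(\delta)$ occur,
  so $L\{\tau_n\le\zeta\}\le2q$.
  Now apply the claim with $q/n$ in place of $q$, obtaining $\delta'$.
  If $\rho_R>T$, $\tau_n>\zeta$, and none of $A_0(\delta'),\dots,A_{n-1}(\delta')$ occurs,
  then the times $\tau_k\le T$ are more than $\delta'$ apart, and $\osc_{\delta'}\le3\epsilon$.
  Thus
  \[
    L\{\osc_{\delta'}>3\epsilon\}\le L\{\rho_R\le T\}+3q,
  \]
  and the right-hand side can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:representation}
  For every pricing functional $L$ there is a martingale measure $Q$
  such that $L(f)=\int f\,dQ$ for all bounded continuous $f$.
\end{lemma}
\begin{proof}
  By the first part of Lemma~\ref{lem:tight} and the Riesz theorem,
  on bounded continuous functions of finitely many coordinates
  $L$ is given by a consistent family of probability measures.
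  Kolmogorov's theorem yields a process indexed by the rational multiples of $T$ in $[0,T]$.
  The probability of an open condition on finitely many coordinates is at most its value under $L$.
  So, by the second part of Lemma~\ref{lem:tight}, this process is almost surely uniformly continuous.
  Let $Q$ be the law of its continuous extension.

  The polygonal interpolation of $\omega$ with step $T/n$ is within $\osc_{T/n}(\omega)$ of $\omega$.
  Lemma~\ref{lem:tight} therefore extends the equality $L(f)=\int f\,dQ$ to all bounded uniformly continuous $f$.
  Next let $f$ be bounded, Borel, and continuous at $Q$-almost every point.
  It lies between the Lipschitz functions
  $\inf_{\omega'}(f(\omega')+k\|\omega-\omega'\|_\infty)$ and $\sup_{\omega'}(f(\omega')-k\|\omega-\omega'\|_\infty)$,
  and both converge to $f$ boundedly and $Q$-almost surely as $k\to\infty$.
  So the equality holds for such $f$ too.

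  If $\|\omega'-\omega\|_\infty\le\eta$, then
  $\rho_{R-\eta}(\omega)\le\rho_R(\omega')\le\rho_{R+\eta}(\omega)$.
  Since $\rho_R$ increases with $R$,
  the function $T\wedge\rho_R$ is $Q$-almost surely continuous for all but countably many $R$.
  Take such an $R$, times $s<t$, and a bounded continuous $\FFF_s$-measurable $f$.
  Both coordinates of $f\,(Z_{t\wedge\rho_R}-Z_{s\wedge\rho_R})$ belong to $\GGG$
  and are $Q$-almost surely continuous, so their integrals vanish.
  Hence $Z$ is a local martingale under $Q$.
\end{proof}

\section{Proof of Theorems~\ref{thm:convex} and~\ref{thm:diffusion}}

We begin with the time set $[0,T]$.
There is at most one martingale measure.
In the second game this is Lemma~\ref{lem:diffusion}.
In the first it follows from Proposition~\ref{prop:local} with $[a,b]=[-R,R]$, on letting $R\to\infty$.

For bounded $f$ define
\[
  \pi(f):=\inf_{G\in\GGG}\ \sup_{\omega\in\Omega}\bigl(f(\omega)-G(\omega)\bigr).
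\]
This functional is sublinear, and Lemma~\ref{lem:coherence} with $t=0$ gives $\inf f\le\pi(f)\le\sup f$.
Let $F$ be positive, bounded and continuous.
By the Hahn--Banach theorem there is a linear $L\le\pi$ with $L(F)=\pi(F)$.
Since $\pi(\pm G)\le0$ for $G\in\GGG$, it is a pricing functional.
Lemma~\ref{lem:representation} now shows that a martingale measure $P$ exists and, by uniqueness, that
\[
  \pi(F)=\int F\,dP.
\]
For $c>\pi(F)$, some finite strategy with initial capital $c$ has $\K_T\ge F\ge0$ on all paths.
By Lemma~\ref{lem:coherence}, its capital is positive at all earlier times as well.
Therefore
\begin{equation}\label{eq:continuous}
  \UpExpect(F)\le\int F\,dP.
\end{equation}

In the first game the measures obtained for different $T$ are consistent, by uniqueness.
They define the unique martingale measure $P$ for the time set $[0,\infty)$.
Thus in both games \eqref{eq:continuous} holds for the class $\mathcal{C}$
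of positive bounded continuous functions that depend on the path only over a bounded time interval.

Finally, let $F:\Omega\to[0,\infty]$ have a finite outer integral, and let $\epsilon>0$.
Choose a measurable majorant of $F$ with the same integral,
and write it as $\sum_kc_k\III_{A_k}$ with $c_k>0$ and $A_k\in\FFF$.
By the outer regularity of $P$, there are open sets $U_k\supseteq A_k$ with
$\sum_kc_kP(U_k)\le\int^*F\,dP+\epsilon$.
The indicator of an open set is an increasing limit of functions in $\mathcal{C}$,
and so is the sum of a series of such functions.
Upper expectation is countably subadditive by its definition.
Hence \eqref{eq:continuous} gives $\UpExpect(F)\le\int^*F\,dP+\epsilon$.
Together with \eqref{eq:easy}, this proves \eqref{eq:emerges} and both theorems.

\section{Conclusion}

We end with two open problems.
The first concerns higher dimensions.
Suppose that a continuous martingale in $\R^d$ has a conditional covariance matrix of its final value
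of the form $V(t,X_t)$.
Under what conditions on $V$, short of smoothness, does $V$ determine the law?
The chord areas and the collision arguments used here both depend on the order of the real line.

The second concerns the strategies.
For $u=x^2-t$ they are constructed explicitly in \cite{vovk2008} by Lindeberg's method,
whereas ours come from the Hahn--Banach theorem.
Is there an explicit construction for a general $u$,
with a bound on the number of bets in terms of the moduli of continuity and convexity of $u$?

\end{document}
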